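\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\providecommand{\abs}[1]{\lvert #1\rvert}
\providecommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\sinc}{sinc}

\title{The least timing capacity of many--server queues\\ and martingale methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\section{Introduction}
\label{sec:intro}

A stream of identical customers carries information in its timing, and
a queue acts on that information as noise. The resulting timing
channels model covert communication in packet networks, traffic
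analysis and molecular signalling, but few of their capacities are
known, see, e.g., Gohari, Mirmohseni and Nasiri--Kenari \cite{GMN}.
The basic result is due to Anantharam and Verd\'u \cite{AV}. They
proved that, among single--server queues with service rate $\mu$, the
one with exponential service has the least capacity. That capacity is
$\lambda\ln(\mu/\lambda)$ nats per unit of time at throughput
$\lambda$, and $\mu/e$ if the throughput is free, whether or not the
sender observes the departures. A discrete--time theory was developed
by Bedekar and Azizo\u glu \cite{BA}. The effect of feedback under
general service was studied by Aptel and Tchamkerten \cite{AT} and by
Sahasranand and Tchamkerten \cite{ST}.

With more than one server, customers overtake each other, and the
receiver cannot tell which departure belongs to which arrival.
Sundaresan and Verd\'u \cite{SV} treated multiserver queues as
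point--process channels, obtained bounds, and left the capacities
open. The infinite--server queue is the identical--token channel of
Rose and Mian \cite{RM1,RM2}, whose upper and lower bounds for
exponential service are far apart at high arrival rates, see also
Farsad et al.\ \cite{FMEG}. It is also the model of a mix that delays
packets independently in order to conceal their timing. There, the
delay distribution is the designer's choice, and the exponential one
is favoured because it has maximal entropy, see Danezis \cite{Dan} and
Piotrowska et al.\ \cite{Loopix}. (Jammers that may delay packets
jointly are the subject of Giles and Hajek \cite{GH}.) Rose and Mian
\cite{RM2} showed that exponential delay is not the worst one for a
single token released before a deadline. However, no counterpart of the
theorem of Anantharam and Verd\'u seems to be available for many
servers, even as regards the order of magnitude of the least capacity.

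This paper finds the least capacity to first order. For $n$ servers,
the infimum of the capacity over all service time distributions of
mean $1/\mu$ is asymptotic to
\[
 \frac{\mu}{2\pi^2}\,\ln^2 n\,.
\]
If the traffic intensity $\rho$ is prescribed, then the same formula
holds with $n\rho(1-\rho)^2$ in place of $n$, whenever that quantity
tends to infinity. When it stays bounded, as it does in the regime of
Halfin and Whitt \cite{HW}, so does the least capacity. The
infinite--server queue is covered too, and feedback does not change
the asymptotics. In contrast with the single--server case, exponential
service is very far from being the noisiest. In fact, asymptotically
optimal service times have to approach a constant.

The proofs rest on writing the departure process as a linearly
filtered version of the process of entries into service plus a sum of
martingale differences. This decomposition comes from Krichagina and
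Puhalskii \cite{KP}, and the renewal equation for the queue length
that it implies comes from Reed \cite{Reed} and Puhalskii and Reed
\cite{PR}. It shows that the queue transmits as a linear channel would,
with the characteristic function of the service time as the frequency
response and with $n\rho(1-\rho)^2$ as the signal--to--noise ratio. A
causal filter of given mean delay cannot have a narrow pass band, which
gives the lower bound. For the upper bound, a service time density is
constructed that is almost band--limited, with the narrowest band
possible. Feedback is dealt with by means of exponential martingales
of the departure process, which were applied to many--server queues in
Puhalskii \cite{Puh}.

Section \ref{sec:results} defines the channel and states the limit
theorems, together with the two capacity bounds that they follow from.
The bounds are proved in Section \ref{sec:proof}. In Section
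\ref{sec:eval}, the lower bound is minimised over the service time
distribution and the limit theorems are deduced. Appendix
\ref{app:info} contains an information inequality for point processes,
and Appendix \ref{app:density} constructs the extremal density.

\section{Limit theorems for the least capacity}
\label{sec:results}

Consider a first--come--first--served queue with $n\in\N\cup\{\infty\}$
servers and an infinite buffer, which is empty before time $0$. The
$i$th customer enters service at time $\tau_i$ and departs at time
$\tau_i+\eta_i$, with $\tau_i=\infty$ if there is no such customer.
The $\eta_i$ are i.i.d., positive, with distribution function $F$ and
mean $1/\mu$. No other conditions are imposed on $F$. Let $\bar F=1-F$
and $\hat F(\omega)=Ee^{\mathrm i\omega\eta_1}$. Let $A(t)$, $S(t)$ and
$D(t)$ denote the numbers of arrivals, of entries into service and of
departures in $[0,t]$, respectively, all three being zero for $t<0$.
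Thus,
\begin{equation}
 \label{eq:model}
 S(t)=\sum_i\ind{\tau_i\le t}=A(t)\wedge(n+D(t))\,,\qquad
 D(t)=\sum_i\ind{\tau_i+\eta_i\le t}\,.
\end{equation}
At time $t$, there are $Z(t)=S(t)-D(t)$ customers in service and
$Q(t)=A(t)-S(t)$ customers waiting.

A code of duration $T$ transmits a message $\xi$, which is uniform on a
finite set and independent of the $\eta_i$. The encoder produces a
nondecreasing rightcontinuous integer--valued function $A$ that is
constant after $T$. Without feedback, $A$ is a function of $\xi$. With
feedback, $A(t)$ is a measurable function of $\xi$ and of
$(D(u),\,u\le t)$, and $A(T)$ is bounded by a constant, which may
depend on the code. The decoder estimates $\xi$ from
$(D(t),\,t\le T)$. As the service times are positive, \eqref{eq:model}
is solved one customer at a time, and $\tau_i$ is measurable with
respect to
\[
 \mathcal G_{i-1}=\sigma(\xi,\eta_1,\ldots,\eta_{i-1})\,.
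\]

A sequence of codes with $T\to\infty$ is said to achieve rate $R$ if
the codes have at least $e^{RT}$ messages and their error
probabilities tend to zero. It is said to have throughput
$\lambda\in(0,n\mu)$ if $EA(T)/T\to\lambda$ and $ED(T)/T\to\lambda$.
The suprema of the rates achieved at throughput $\lambda$ without and
with feedback are denoted by $C(n,\lambda,F)$ and $C^f(n,\lambda,F)$,
respectively. For $n<\infty$, the suprema with no condition on the
throughput are denoted by $C(n,F)$ and $C^f(n,F)$. The infima of these
four capacities over all $F$ of mean $1/\mu$ are written as
$\underline C(n,\lambda)$, $\underline C^f(n,\lambda)$,
$\underline C(n)$ and $\underline C^f(n)$. Let
\begin{equation}
 \label{eq:nu}
 \rho=\frac{\lambda}{n\mu}\,,\qquad
 \nu=\frac{\lambda}{\mu}\,(1-\rho)^2\,,
\end{equation}
so that $\nu=n\rho(1-\rho)^2$ if $n<\infty$ and $\nu=\lambda/\mu$ if
$n=\infty$.

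\begin{theorem}
\label{the:main}
\begin{enumerate}
\item As $\nu\to\infty$, uniformly in $n\in\N\cup\{\infty\}$ and
$\lambda\in(0,n\mu)$,
\[
 \underline C(n,\lambda)\sim\underline C^f(n,\lambda)\sim
 \frac{\mu}{2\pi^2}\,\ln^2\nu\,.
\]
\item As $n\to\infty$,
\[
 \underline C(n)\sim\underline C^f(n)\sim\frac{\mu}{2\pi^2}\,\ln^2n\,.
\]
\item There is an absolute constant $K$ such that
$\underline C^f(n,\lambda)\le K\mu\ln^2(2+\nu)$ for all $n$ and
$\lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $\rho\to1$. If $\sqrt n(1-\rho)$ stays bounded, then the
least capacity stays bounded, although the number of customers per
unit of time grows as $n$. If $b_n=\sqrt n(1-\rho)\to\infty$, then
the least capacity is asymptotic to $(2\mu/\pi^2)\ln^2b_n$. The
theorem does not give the exact value for a fixed $n\ge2$.
\end{remark}

The next result concerns the distributions that come close to the
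infimum.

\begin{theorem}
\label{the:shape}
Let $\mu$ be fixed and let $\nu\to\infty$.
\begin{enumerate}
\item For every fixed $F$, $C(n,\lambda,F)/\ln^2\nu\to\infty$.
\item If $F$ varies in such a way that
$C(n,\lambda,F)\sim\underline C(n,\lambda)$, then $F$ converges weakly
to the unit mass at $1/\mu$.
\end{enumerate}
\end{theorem}

Both theorems are consequences of the following bounds. By a change of
the unit of time, it is assumed from now on that $\mu=1$.

\begin{theorem}
\label{the:bounds}
\begin{enumerate}
\item There is an absolute constant $K$ such that, whenever
$\nu\ge K$ and $W\ge2$, for every $F$ of mean $1$,
\begin{equation}
 \label{eq:lower}
 C(n,\lambda,F)\ge\frac1{4\pi}\int_{-W}^W
 \ln\Bigl(1+\frac{\nu\,\abs{\hat F(\omega)}^2}{KW^2\ln^2\nu}\Bigr)
 \,d\omega-4W\,.
\end{equation}
\item Given $\epsilon\in(0,1/10)$, there is $y_0(\epsilon)\ge2$ such
that, for every $y\ge y_0(\epsilon)$, some distribution $F$ of mean
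$1$ has the following property. For any $n$, if a sequence of codes
with feedback achieves rate $R$ and either
\begin{enumerate}
\item $\limsup ES(T)/T\le2y$, or
\item $n<\infty$, $y\le n^{1-\epsilon}$ and
$\limsup T^{-1}E\int_0^T(n-Z(t))\,dt\le2\sqrt{ny}$,
\end{enumerate}
then
\begin{equation}
 \label{eq:upper}
 R\le\frac{(1+4\epsilon)^6}{1-5\epsilon}\,\frac{\ln^2y}{2\pi^2}\,.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
For exponential service, $\abs{\hat F(\omega)}^2=1/(1+\omega^2)$, so
\eqref{eq:lower} with $W=\nu^{1/5}$ shows that the capacity exceeds
$\nu^{1/5}$ for large $\nu$.
\end{remark}

\section{Proof of Theorem \ref{the:bounds}}
\label{sec:proof}

Both parts start from the same representation. For a function $g$ on
$\R_+$, write $(F\star g)(t)=\int_{[0,t]}g(t-x)\,dF(x)$. Let
\[
 m_i(t)=\ind{\tau_i\le t}\bigl(\ind{\eta_i>t-\tau_i}-\bar F(t-\tau_i)\bigr)\,,
 \qquad M(t)=\sum_im_i(t)\,.
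\]
With $t$ held fixed, the $m_i(t)$ are martingale differences with
respect to $(\mathcal G_i)$. Therefore,
\begin{equation}
 \label{eq:Z}
 Z(t)=\sum_{i:\,\tau_i\le t}\bar F(t-\tau_i)+M(t)\,,\qquad
 EM(t)^2\le EZ(t)\,.
\end{equation}
The sum in \eqref{eq:Z} equals $S-F\star S$, and $S=A-Q$. It follows
that
\begin{align}
 \label{eq:D}
 D&=F\star A-F\star Q-M\,,\\
 \label{eq:Q}
 Q-F\star Q&=A-F\star A+M-Z\,.
\end{align}
If $n<\infty$, then
$\sum_i\ind{\tau_i\le T}(\eta_i\wedge r)\le\int_0^TZ(t)\,dt+nr$ for
$r>0$. The lefthand side has expectation $ES(T)E(\eta_1\wedge r)$.
Taking $r=\sqrt T$ yields
\begin{equation}
 \label{eq:wald}
 ES(T)\le E\int_0^TZ(t)\,dt+o(T)\le nT+o(T)\,.
\end{equation}

For part 1, it is shown that $M$ and $F\star Q$ in \eqref{eq:D} are
of order $\sqrt\lambda$ most of the time, while $A$ can be modulated
with amplitude of order $\lambda(1-\rho)$. For part 2, the intensity of
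$D$ is approximated by a band--limited function, and the number of
such functions that the receiver could tell apart is estimated.

The first lemma provides the laws of large numbers needed in part 1.

\begin{lemma}
\label{le:lln}
Let $F$, $n$, $\lambda<n$ and $K_0$ be fixed. As $T\to\infty$,
uniformly over nonrandom $A$ that are constant after $T$ and satisfy
$A(t)-A(u-)\le\lambda(t-u)+K_0$ for $0\le u\le t$,
\[
 P\Bigl(\int_0^TM(t)^2\,dt>2\lambda T\Bigr)\to0\,,\qquad
 \frac{E(A(T)-D(T))}T\to0\,.
\]
\end{lemma}
\begin{proof}
There are at most $k_T=\lambda T+K_0$ customers. By the strong law of
large numbers, the sum of the $\eta_i$ over any run of consecutive
indices $i\le k_T$ differs from its mean by $o(T)$ a.s., uniformly over
the runs. The same is true of the $\eta_i\wedge r$, for $r>0$.

Let $\norm\cdot$ and $\langle\cdot,\cdot\rangle$ refer to
$\mathbb L_2(\R_+)$. Let $M_i=m_1+\ldots+m_i$ and
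$M^*(t)=\max_i\abs{M_i(t)}$. Then
\[
 \norm M^2=\sum_i\norm{m_i}^2+2\sum_i\langle M_{i-1},m_i\rangle\,.
\]
The variables $\norm{m_i}^2=\int_0^\infty(\ind{\eta_i>x}-\bar F(x))^2dx$
are i.i.d.\ with mean $\int_0^\infty F\bar F\,dx\le1$. Hence, the first
sum is at most $\lambda T+o(T)$ a.s. The second sum is the terminal
value of a square integrable martingale. On splitting
$\langle M_{i-1},m_i\rangle$ at $\tau_i+r$ and applying the
Cauchy--Schwarz inequality to each part, its predictable quadratic
variation is seen to be at most
\[
 2\sum_i\Bigl(\int_{\tau_i}^{\tau_i+r}M_{i-1}^2\,dt
 +\norm{M_{i-1}}^2\int_r^\infty\bar F\,dx\Bigr)
 \le2\norm{M^*}^2\Bigl(N_r+k_T\int_r^\infty\bar F\,dx\Bigr)\,,
\]
where $N_r$ is the greatest number of the $\tau_i$ in a closed
interval of length $r$. By Doob's inequality, $E\norm{M^*}^2\le4k_T$.
If $n=\infty$, then $N_r\le\lambda r+K_0$. If $n<\infty$, then the
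customers that enter service in such an interval form a run with
$\sum\eta_i\wedge r\le2nr$, so $N_r=o(T)$. As $r$ is arbitrary, the
predictable quadratic variation is $o(T^2)$ in probability. By
Lenglart's inequality, the second sum is $o(T)$ in probability, which
proves the first convergence.

If $n=\infty$, then
$E(A(T)-D(T))=E(A(T)-A(T-\eta_1))\le\lambda+K_0$. If $n<\infty$, then
$A(T)-D(T)\le n+Q(T)$. Suppose that $Q(T)>0$ and let $[u,T]$ be the
longest interval ending at $T$ on which $Q>0$. All servers are busy on
it, so
\[
 n(T-u)\le n\max_{i\le k_T}\eta_i+\sum_{i:\,\tau_i\in[u,T]}\eta_i
 =S(T)-S(u-)+o(T)\,.
\]
Since $Q(u-)=0$, it follows that
$Q(T)\le(\lambda-n)(T-u)+K_0+o(T)\le o(T)$. The second convergence
holds by bounded convergence.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{the:bounds}]
Fix a real Schwartz function $\varphi$ whose Fourier transform
$\hat\varphi(x)=\int\varphi(t)e^{-\mathrm ixt}dt$ is supported in
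$(-\pi,\pi)$ and equals $1$ on $[-\pi/2,\pi/2]$. Let
\begin{gather*}
 c_0=\sup_t\sum_{k\in\Z}\bigl(\abs{\varphi(t-k)}+\abs{\varphi'(t-k)}\bigr)\,,\\
 d=\frac{\pi}{2W}\,,\qquad
 \alpha=\frac{d\lambda(1-\rho)}{8c_0}\,,\qquad
 \delta=2\sqrt\lambda\,\ln\nu\,,
\end{gather*}
and let $T=Nd$, with $N\to\infty$. The code is chosen at random. For
each message independently, draw $U=(U_0,\ldots,U_{N-1})$ uniformly
from $[-1,1]^N$, extend it to an $N$--periodic sequence, and let
\[
 a(t)=\alpha\sum_{k\in\Z}U_k\,\varphi(t/d-k)\,,\qquad
 v(t)=\int_0^\infty a(t-x)\,dF(x)\,,\qquad t\in\R\,.
\]
Then $\abs a\le\lambda(1-\rho)/8$ and $\abs{a'}\le\lambda/8$. The
codeword is $A(t)=\lfloor(\lambda t+a(t))^+\rfloor$, $t\in[0,T]$. It is
nondecreasing and satisfies the hypotheses of Lemma \ref{le:lln} with
$K_0=\lambda+1$. In particular, any sequence of such codes has
throughput $\lambda$. The decoder accepts a message if the inequality
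\begin{equation}
 \label{eq:test}
 \abs{D(t)-\lambda(t-1)-v(t)}\le\delta
\end{equation}
fails on a subset of $[0,T]$ of Lebesgue measure at most $T/\ln\nu$.
It errs only if the transmitted message is rejected or another one is
accepted.

Consider the transmitted message first. The quantity
$\abs{A(u)-\lambda u-a(u)}$ is at most $1$ for $u\in[1,T]$ and at most
$1+\lambda(1+\abs u)$ for $u<1$. As $E\eta_1=1$, there is $t_1\ge1$,
depending on neither $T$ nor $U$, such that
\begin{equation}
 \label{eq:FA}
 \abs{(F\star A)(t)-\lambda(t-1)-v(t)}\le2\,,\qquad t\in[t_1,T]\,.
\end{equation}
Assume that $\int_0^TM^2\,dt\le2\lambda T$, which event has probability
tending to $1$. Then $\abs M\le\sqrt\lambda\ln\nu$ off a set of measure
$2T/\ln^2\nu$.

If $n=\infty$, then $Q=0$. Otherwise, let $s=n-\lambda$. By
\eqref{eq:nu}, $s\ge\nu$ and $\lambda/s^2\le1/\nu$. By \eqref{eq:FA},
for $\nu\ge12$,
\[
 A-F\star A\le\lambda+s/4+3\le n-s/2\quad\text{on }[t_1,T]\,.
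\]
Let $I_1=\{t\in[t_1,T]:\,Z(t)=n\}$ and $I_2=[t_1,T]\setminus I_1$. On
$I_2$, $Q=0$. On $I_1$, by \eqref{eq:Q},
$Q-F\star Q\le M-s/2\le M^2/s-s/4$. Since
$\int_0^T(Q-F\star Q)\,dt\ge0$, for $T$ large,
\[
 \frac s4\,\abs{I_1}+\int_{I_2}F\star Q\,dt
 \le\frac1s\int_0^TM^2\,dt+t_1A(t_1)\le\frac{3\lambda T}s\,.
\]
Hence, $F\star Q\le\sqrt\lambda$ on $[t_1,T]$ off a set of measure
$12T/\nu+3T/\sqrt\nu$. In view of \eqref{eq:D} and \eqref{eq:FA}, the
transmitted message is accepted, provided $\nu$ exceeds an absolute
constant and $T$ is large.

Consider now another message. Its vector $U$ is independent of $D$,
which is held fixed. If the message is accepted, then, for all $\theta$
in a subset of $[0,1)$ of measure at least $1/2$, \eqref{eq:test} fails
at no more than $2N/\ln\nu$ of the points $(k+\theta)d$,
$0\le k<N$. Denote the latter event by $\Omega_\theta$. The probability
of acceptance is thus at most $2\sup_\theta P(\Omega_\theta)$.

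The vector with entries $v((k+\theta)d)/\delta$ is of the form
$\Gamma U$, where $\Gamma$ is a real circulant matrix. By the Poisson
summation formula, its eigenvalues are
\[
 \frac\alpha\delta\sum_{k\in\Z}E\varphi(k+\theta-\eta_1/d)\,e^{-\mathrm ikx}
 =\frac\alpha\delta\,e^{\mathrm i\theta x}\hat\varphi(x)\hat F(-x/d)\,,
 \qquad x\in\frac{2\pi}N\,\Z\cap[-\pi,\pi)\,.
\]
Their moduli do not depend on $\theta$. Therefore, neither does
$\Delta_N=\det(\mathrm{Id}+\Gamma^\top\Gamma)$, and, by the
convergence of Riemann sums,
\begin{equation}
 \label{eq:det}
 \lim_{N\to\infty}\frac{\ln\Delta_N}{2T}\ge\frac1{4\pi}\int_{-W}^W
 \ln\Bigl(1+\frac{\alpha^2}{\delta^2}\,\abs{\hat F(\omega)}^2\Bigr)d\omega\,.
\end{equation}
There are at most $2^N$ choices for the set of points at which
\eqref{eq:test} fails. At each such point, the possible values of $v$
are covered by no more than $\nu$ intervals of length $2\delta$,
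because $\abs v/\delta\le\sqrt\nu$. So, $\Omega_\theta$ is contained in
a union of at most $2^N\nu^{2N/\ln\nu}=(2e^2)^N$ events
$\{\norm{\Gamma U-z}_\infty\le1\}$ with nonrandom $z$. Each of them has
probability at most
\[
 2^{-N}e^{2N}\int_{\R^N}e^{-\abs u^2-\abs{\Gamma u-z}^2}\,du
 \le\Bigl(\frac{e^2\sqrt\pi}2\Bigr)^N\Delta_N^{-1/2}\,.
\]
Thus, $P(\Omega_\theta)\le e^{5N}\Delta_N^{-1/2}\le e^{4WT}\Delta_N^{-1/2}$.

By the union bound, if $R+4W$ is less than the righthand side of
\eqref{eq:det}, then the error probability averaged over the codes
with $\lceil e^{RT}\rceil$ messages tends to zero. Some nonrandom
sequence of codes therefore achieves rate $R$. It remains to note that
$\alpha^2/\delta^2$ is an absolute constant times $\nu/(W^2\ln^2\nu)$.
\end{proof}

The rest of the section is devoted to part 2. In it, $c$ and $K$ denote
positive constants that depend on $\epsilon$ only and may change from
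line to line. It is assumed that $y$ is large in terms of $\epsilon$,
and then that $T$ is large. Let
\[
 L=\Bigl(\frac12+2\epsilon\Bigr)\ln y\,,\qquad
 B=\frac{2L}{\pi(1-5\epsilon)}\,,\qquad j=\lceil16/\epsilon\rceil\,.
\]
The distribution $F$ is supplied by Lemma \ref{le:density}. It has mean
$1$ and a smooth density $f$ on $\R$, which vanishes on
$(-\infty,\epsilon]$ and satisfies
\begin{gather}
 \label{eq:f1}
 f(t)\le K\bar F(t)\,,\quad\bar F(t)\le\frac K{(1+t)^2}\ \ (t\ge0)\,,
 \qquad f(t)\ge\frac c{(1+t)^3}\ \ (t\ge2)\,,\\
 \label{eq:f2}
 \abs{f^{(l)}(t)}\le L^K(1+\abs t)^{-3}\,,\qquad0\le l\le j+1\,.
\end{gather}
Besides, there is a smooth real integrable function $\tilde f$ whose
Fourier transform vanishes outside $[-B,B]$ and such that
\begin{equation}
 \label{eq:f3}
 \abs{f^{(l)}(t)-\tilde f^{(l)}(t)}\le L^Ke^{-L}(1+\abs t)^{-3}\,,
 \qquad l=0,1\,.
\end{equation}
By \eqref{eq:f1}, one can fix $\ell\ge12/\epsilon^2$, depending on
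$\epsilon$ only, such that
\begin{equation}
 \label{eq:ell}
 \int_{\ell-1}^\infty\bar F(x)\,dx\le\frac\epsilon2\,.
\end{equation}

Let $\kappa$ stand for either $f$ or $-f'$. Let $\mathcal H$ be the set
of the functions $t\mapsto\int\kappa(t-u)\,V(du)$ on $[0,\ell]$, where
$V$ ranges over the finite measures on $\R$ with
$\int(1+\abs u)^{-3}V(du)\le1$. An $x$--net is a set of continuous
functions on $[0,\ell]$ such that every member of $\mathcal H$ is
within $x$ of one of them in the uniform norm. The least cardinality of
an $x$--net is denoted by $\mathcal N(x)$.

\begin{lemma}
\label{le:nets}
The following bounds hold:
\[
 \ln\mathcal N(y^{-1/2-\epsilon})\le(1+\epsilon)^3\,\frac{\ell BL}\pi\,,
 \qquad\ln\mathcal N(x)\le L^Kx^{-1/j}\quad(0<x\le1)\,.
\]
\end{lemma}
\begin{proof}
Note that $(1+\abs{t-u})^{-3}\le(1+\abs t)^3(1+\abs u)^{-3}$. By
\eqref{eq:f2}, the members of $\mathcal H$ and their first $j$
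derivatives are bounded by $L^K$. The unit ball of $C^j[0,\ell]$ is
covered by $\exp(Kx^{-1/j})$ uniform balls of radius $x$, see
Kolmogorov and Tikhomirov \cite{KT}. This proves the second bound.

The first bound is obtained from the sampling series of Helms and
Thomas \cite{HT}. Given a member of $\mathcal H$, let $G$ be the
function on $\R$ obtained by putting $\tilde f$ in place of $f$. By
\eqref{eq:f3}, the two differ by at most $L^Ke^{-L}$ on $[0,\ell]$. The
function $G$ is integrable, has spectrum in $[-B,B]$, and
$\abs{G(t)}\le L^K(1+\abs t)^3$. Let $\sinc x=\sin x/x$,
$r=\lceil L\rceil$, $B'=(1+\epsilon)B$, $t_k=k\pi/B'$ and
$\Theta(x)=(\sinc(\epsilon Bx/r))^r$. The function
$u\mapsto G(u)\Theta(t-u)$ has spectrum in $[-B',B']$. The sampling
theorem, applied to it at $u=t$, yields
\[
 G(t)=\sum_{k\in\Z}G(t_k)\,\Theta(t-t_k)\sinc(B'(t-t_k))\,.
\]
Let $x_0=6/\epsilon$. As $5\le r\le2B$, for $\abs x\ge x_0$,
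\[
 \abs{\Theta(x)}\le\Bigl(\frac{x_0}{3\abs x}\Bigr)^r
 \le e^{-L}\Bigl(\frac{x_0}{\abs x}\Bigr)^5\,.
\]
Hence, the terms with $t_k\notin[-x_0,\ell+x_0]$ contribute at most
$L^Ke^{-L}$ when $t\in[0,\ell]$. Since $2x_0\le\epsilon\ell$, at most
$(1+\epsilon)^2\ell B/\pi+1$ terms remain. In each of them, round
$G(t_k)$ to a multiple of $e^{-L}$, which leaves at most $L^Ke^L$
possible values. The total error is at most
$L^Ke^{-L}\le y^{-1/2-\epsilon}$, and the first bound follows.
\end{proof}

Given a code with feedback, let $\mathbf F$ be the filtration generated
by $\xi$ and by the processes $\ind{\tau_i+\eta_i\le t}$, $i\in\N$. The
history up to $t$ is unaffected if the service time of a customer in
service is replaced with any other value that exceeds the elapsed
service. So, given that history, these service times are independent,
with $\eta_i$ having distribution $F$ conditioned on exceeding
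$t-\tau_i$. Consequently, $D$ is a simple point process with
$\mathbf F$--intensity
\[
 \tilde\Lambda(t)=\sum_i\frac{f(t-\tau_i)}{\bar F(t-\tau_i)}\,
 \ind{\tau_i<t\le\tau_i+\eta_i}\,,
\]
cf.\ Kaspi and Ramanan \cite{KR}. The next lemma shows that it is close
to
\[
 \Lambda(t)=\sum_if(t-\tau_i)=\int_{[0,t]}f(t-u)\,dS(u)\,.
\]

\begin{lemma}
\label{le:intensity}
For all $t\ge0$ and $x>0$,
\[
 E\,\frac{(\tilde\Lambda(t)-\Lambda(t))^2}{1+\Lambda(t)}\le
 K\Bigl(\frac{E\Lambda(t)}x+\sqrt{\ln(2+x)\,P(\Lambda(t)<x)}\Bigr)\,.
\]
\end{lemma}
\begin{proof}
The difference $Y=\tilde\Lambda(t)-\Lambda(t)$ is a.s.\ the sum of the
$(\mathcal G_i)$--martingale differences
$m_i(t)f(t-\tau_i)/\bar F(t-\tau_i)$. By \eqref{eq:f1}, they are
bounded by $K$ and have conditional variances at most $Kf(t-\tau_i)$.
Hence, $EY^2\le KE\Lambda(t)$, which accounts for the event
$\{\Lambda(t)\ge x\}$.

For $k\in\N$, let $Y_k$ be the same sum restricted to those $i$ for
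which $\sum_{l\le i}f(t-\tau_l)<2^k$. This condition is
$\mathcal G_{i-1}$--measurable, so $Y_k$ is the terminal value of a
martingale with bounded increments and with predictable quadratic
variation at most $K2^k$. By the Burkholder--Rosenthal inequality
\cite[Theorem 21.1]{Bur}, $EY_k^4\le K4^k$. On the event
$\{2^{k-1}\le1+\Lambda(t)<2^k\}$, $Y=Y_k$. Summing over $k$ yields
\[
 E\,\frac{Y^4}{(1+\Lambda(t))^2}\,\ind{\Lambda(t)<x}\le K\ln(2+x)\,.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem \ref{the:bounds}]
Write
\begin{equation}
 \label{eq:split}
 \Lambda(t)=\Lambda^0(t)+\int_{[0,t]}\kappa(t-u)\,V(du)\,,
\end{equation}
where $\Lambda^0$ is known to the receiver, and fix a scale $b$, as
follows. In case (a), let
\[
 \Lambda^0=0\,,\qquad\kappa=f\,,\qquad V(du)=dS(u)\,,\qquad b=1\,.
\]
In case (b), let
\[
 \Lambda^0(t)=\int_0^tf'(t-u)(D(u)+n)\,du\,,\quad\kappa=-f'\,,\quad
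 V(du)=(n-Z(u))\,du\,,\quad b=\sqrt n\,.
\]
In the latter case, \eqref{eq:split} holds by integration by parts and
the equality $S=D+Z$.

Divide $[0,T]$ into the blocks $J_m=[m\ell,(m+1)\ell)\cap[0,T]$,
$0\le m\le T/\ell$. Let
\[
 X_m=1+8\sum_{l=0}^m\frac{V(J_l)}{(1+m-l)^3}\,,\qquad X_{-1}=X_{-2}=1\,.
\]
By the hypotheses,
\begin{equation}
 \label{eq:EX}
 \sum_mEX_m\le KyT\ \text{ in case (a)}\,,\qquad
 \sum_mEX_m\le K\sqrt{ny}\,T\ \text{ in case (b)}\,.
\end{equation}

Lemma \ref{le:info} is applied to the following family. An index
$\iota$ specifies, for each block, an integer $i_m\ge0$, one of the
three options
\[
 x_m=y^{-1/2-\epsilon}\,,\qquad x_m=2^{-i_m}\,,\qquad x_m=2^{-i_m}/b\,,
\]
and a member $G_m$ of a fixed $x_m$--net of least cardinality. Let
\begin{align*}
 g_\iota(t)&=1\vee\bigl(1+\Lambda^0(t)+b2^{i_m}(G_m(t-m\ell)+x_m)\bigr)\,,
 \qquad t\in J_m\,,\\
 w_\iota&=\prod_m\frac{2^{-i_m-1}}{3\,\mathcal N(x_m)}\,.
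\end{align*}
The weights $w_\iota$ sum to $1$.

The random index is chosen in this way. Let $i_m$ be the least
nonnegative integer with $b2^{i_m}\ge X_m$. If $u\in J_l$ and $l\le m$,
then $1+\abs{u-m\ell}\ge(1+m-l)/2$. As $\kappa$ vanishes on the negative
half--line, the function $(\Lambda-\Lambda^0)/(b2^{i_m})$ coincides on
$J_m$ with a member of $\mathcal H$ shifted by $m\ell$. Once $x_m$ has
been selected, let $G_m$ be the first member of the net within $x_m$ of
it. Then
\begin{equation}
 \label{eq:gap}
 0\le g_\iota-1-\Lambda\le2b2^{i_m}x_m\quad\text{on }J_m\,.
\end{equation}
For a given code, the $X_m$ are bounded, so only finitely many indices
occur. By \eqref{eq:EX} and Jensen's inequality,
$\sum_mEi_m\le KLT$.

Call a block regular if the first option for $x_m$ is used. It is
shown below that the options can be selected so that
\begin{gather}
 \label{eq:goal1}
 E\sum_{m:\,J_m\text{ not regular}}\ln\mathcal N(x_m)\le KT\,,\qquad
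 E\int_0^T\frac{(g_\iota-1-\Lambda)^2}{1+\Lambda}\,dt\le KT\,,
\intertext{and that}
 \label{eq:goal2}
 E\int_0^T\frac{(\tilde\Lambda-\Lambda)^2}{1+\Lambda}\,dt\le KLT\,.
\end{gather}
Granted this, Lemmas \ref{le:nets} and \ref{le:info} and Fano's
inequality imply that
\[
 R\le\limsup\frac{I(\xi;D)}T\le(1+\epsilon)^4\,\frac{BL}\pi+KL
 =\frac{(1+\epsilon)^4(1+4\epsilon)^2}{1-5\epsilon}\,
 \frac{\ln^2y}{2\pi^2}+KL\,,
\]
which yields \eqref{eq:upper} for $y$ large.

\emph{Case (a).} Since $\int_0^T\Lambda\,dt\le S(T)$, \eqref{eq:goal2}
follows from Lemma \ref{le:intensity} with $x=y$. Let $J_m$ be regular
if $X_m\le y^\epsilon X_{m-2}$, and let $x_m=2^{-i_m}$ otherwise. By the
lower bound in \eqref{eq:f1}, $1+\Lambda\ge cX_{m-2}$ on $J_m$. As
$2^{i_m}\le2X_m$, \eqref{eq:gap} shows that the integrand in
\eqref{eq:goal1} is at most
$KX_m^2y^{-1-2\epsilon}/X_{m-2}\le KX_m/y$ on a regular block and at
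most $4$ on any other block. By \eqref{eq:EX}, the second inequality in
\eqref{eq:goal1} holds.

For the first one, collect the blocks into groups of
$p=\lfloor y^{\epsilon/4}\rfloor$ consecutive ones, the last group
being possibly shorter. By definition, $X_{m'}\ge(1+m'-m)^{-3}X_m$ for
$m'\ge m$. Hence, if $m<m'$ are of the same parity and belong to the
same group, and $J_{m'}$ is not regular, then
\[
 X_{m'}>y^\epsilon X_{m'-2}\ge y^\epsilon p^{-3}X_m\ge2X_m\,.
\]
The sum of $X_m^{1/j}$ over the blocks of a group that are not regular
is therefore at most $K(\sum X_m)^{1/j}$, the latter sum being over the
whole group. By Lemma \ref{le:nets}, \eqref{eq:EX} and Jensen's
inequality, the first expectation in \eqref{eq:goal1} is at most
\[
 L^K\,\frac Tp\,(yp)^{1/j}\le L^Ky^{-\epsilon/8}\,T\le KT\,.
\]

\emph{Case (b).} It is shown, first, that $\Lambda$ is seldom much
less than $n$. Let $H$ be the measure with density
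$\epsilon^{-1}\bar F(x)\ind{x\ge\ell-1}$. By \eqref{eq:ell}, its mass is
at most $1/2$. Since $\bar F=1$ on $[0,\epsilon]$ and $\bar F$ is
nonincreasing,
\[
 \bar F(x)\le\ind{x<\ell}+(H\star\bar F)(x)\,,\qquad x\ge0\,.
\]
Substitute $x=t-\tau_i$ and sum over $\tau_i\le t$. By \eqref{eq:Z} and
the bound $Z\le n$,
\begin{equation}
 \label{eq:starts}
 S(t)-S(t-\ell)\ge\frac n2-(n-Z(t))-\abs{M(t)}-(H\star\abs M)(t)\,.
\end{equation}
By \eqref{eq:f1}, $f\ge4c_1$ on $[\ell,4\ell]$, for some $c_1>0$
depending on $\epsilon$ only. Call $J_m$ starved if
$\inf_{J_m}\Lambda<c_1n$. If $m\ge2$ and $J_m$ is starved, then the
lefthand side of \eqref{eq:starts} is less than $n/4$ throughout
$J_{m-2}$, so that
\[
 \int_{J_{m-2}}\bigl(n-Z+\abs M+H\star\abs M\bigr)\,dt\ge\frac{n\ell}4\,.
\]
By \eqref{eq:Z}, $E\abs{M(t)}\le\sqrt n$. The expected number of
starved blocks is thus at most
\begin{equation}
 \label{eq:starved}
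 2+KT\sqrt{y/n}\le KTn^{-\epsilon/2}\,.
\end{equation}
Now \eqref{eq:goal2} follows from Lemma \ref{le:intensity} with
$x=c_1n$, \eqref{eq:wald}, \eqref{eq:starved} and the Cauchy--Schwarz
inequality.

On a starved block, let $x_m=2^{-i_m}/b$. Let any other block be
regular if $X_m\le y^{1/2+\epsilon}\sqrt n$, and let $x_m=2^{-i_m}$ if
not. The righthand side of \eqref{eq:gap} equals $2$ on the starved
blocks and is at most $4\sqrt n$ on the others, where
$\Lambda\ge c_1n$. This proves the second inequality in
\eqref{eq:goal1}.

As $X_m\le Kn$, Lemma \ref{le:nets} gives
$\ln\mathcal N(x_m)\le L^Kn^{1/j}$ on a starved block. By
\eqref{eq:starved} and the bound $L\le\ln n$, these blocks contribute at
most $KT$ to the first expectation in \eqref{eq:goal1}. On a block that
is neither starved nor regular, $X_m/\sqrt n>y^{1/2+\epsilon}$. Since
$(1/2+\epsilon)(1-1/j)\ge(1+\epsilon)/2$,
\[
 \ln\mathcal N(x_m)\le L^K\Bigl(\frac{X_m}{\sqrt n}\Bigr)^{1/j}
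 \le L^Ky^{-\epsilon/2}\,\frac{X_m}{\sqrt{ny}}\,.
\]
By \eqref{eq:EX}, these blocks also contribute at most $KT$.
\end{proof}

\section{Evaluating the least capacity}
\label{sec:eval}

In this section, the righthand side of \eqref{eq:lower} is bounded from
below uniformly in $F$, and Theorems \ref{the:main} and \ref{the:shape}
are proved. Let $x_F$ denote the left endpoint of the support of $F$
and let, for $z>0$,
\[
 \gamma_z(F)=-\frac1z\,\ln Ee^{-z(\eta_1-x_F)}\,.
\]
By Jensen's inequality, $0\le\gamma_z(F)\le1$.

\begin{theorem}
\label{the:eval}
Let $z>0$ and $\gamma\in(0,1]$. As $\nu\to\infty$, uniformly in $n$,
$\lambda$ and in $F$ of mean $1$ with $\gamma_z(F)\le\gamma$,
\[
 C(n,\lambda,F)\ge\frac{\ln^2\nu}{2\pi^2\gamma}-O(\ln^{3/2}\nu)\,.
\]
\end{theorem}
\begin{proof}
Let $u(\omega)=-\ln\abs{\hat F(\omega)}\in[0,\infty]$. The Laplace
transform of $\eta_1-x_F$ is analytic and bounded in the right
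half--plane and continuous up to the boundary. The logarithm of the
modulus of such a function does not exceed the Poisson integral of its
boundary values, see, e.g., Koosis \cite[Chapter III]{Koo}. At the
point $z$, this reads
\begin{equation}
 \label{eq:poisson}
 \int_\R\frac{u(\omega)}{z^2+\omega^2}\,d\omega\le\pi\gamma_z(F)\le\pi\gamma\,.
\end{equation}
With $K$ as in \eqref{eq:lower}, let
\[
 W=\ln^{3/2}\nu\,,\qquad L=\frac12\ln\frac\nu{KW^2\ln^2\nu}\,,\qquad
 B=\frac{2L}{\pi\gamma}\,.
\]
For large $\nu$, $0<B\le W$. The integrand in \eqref{eq:lower} is at
least $2(L-u)^+$, and
\[
 (L-u)^+\ge(L-u)\Bigl(1\wedge\frac{B^2}{\omega^2}\Bigr)
 \ge L\Bigl(1\wedge\frac{B^2}{\omega^2}\Bigr)
 -u\,\frac{B^2+z^2}{\omega^2+z^2}\,.
\]
On integrating and using \eqref{eq:poisson},
\[
 2\pi\bigl(C(n,\lambda,F)+4W\bigr)\ge
 L\Bigl(4B-\frac{2B^2}W\Bigr)-\pi\gamma(B^2+z^2)
 =\frac{4L^2}{\pi\gamma}-O(\ln^{3/2}\nu)\,.
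\]
It remains to note that $2L=\ln\nu-O(\ln\ln\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
Evidently, $C\le C^f$. The lower bound in part 1 is Theorem
\ref{the:eval} with $z=\gamma=1$. The lower bound in part 2 follows on
taking $\lambda=n/2$, for which $\nu=n/8$. The upper bound in part 2
follows from \eqref{eq:upper} with $y=n$, as \eqref{eq:wald} shows that
condition (a) holds and $\epsilon$ is arbitrary.

Consider a sequence of codes with throughput $\lambda$. Since $S\le A$,
condition (a) holds whenever $y\ge\lambda$. If $\rho\ge1/2$, then
$n<\infty$ and, by \eqref{eq:wald} and the inequality $S\ge D$,
\[
 \limsup\frac1T\,E\int_0^T(n-Z)\,dt\le n-\lambda=\sqrt{n\nu/\rho}
 \le2\sqrt{n\nu}\,.
\]
In that case, condition (b) holds whenever $\nu\le y\le n^{1-\epsilon}$.

Fix $\epsilon$ and let $\nu$ be large, recalling that $\lambda\ge\nu$.
If $\nu\ge\lambda^{1-\epsilon}$, use (a) with $y=\lambda$, so that
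$\ln y\le\ln\nu/(1-\epsilon)$. Otherwise,
$(1-\rho)^2<\lambda^{-\epsilon}\le\nu^{-\epsilon}$, so $\rho\ge1/2$ and
(b) holds with $y=\nu$. In both cases, \eqref{eq:upper} yields
\[
 \underline C^f(n,\lambda)\le
 \frac{(1+4\epsilon)^6}{(1-5\epsilon)(1-\epsilon)^2}\,
 \frac{\ln^2\nu}{2\pi^2}\,,
\]
which completes the proof of part 1.

For part 3, let $\epsilon=1/20$ and $y_1=\nu\vee y_0(\epsilon)$. If
$\lambda\le4y_1^2$, use (a) with $y=4y_1^2$. Otherwise,
$(1-\rho)^2\le1/4$ and $y_1\le\sqrt\lambda\le n^{1-\epsilon}$, so (b)
holds with $y=y_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:shape}]
For every $x>0$, $Ee^{-z(\eta_1-x_F)}\ge e^{-zx}F(x_F+x)$ and
$F(x_F+x)>0$. So, for fixed $F$, $\gamma_z(F)\to0$ as $z\to\infty$, and
part 1 follows from Theorem \ref{the:eval}.

Under the hypotheses of part 2, Theorems \ref{the:main} and
\ref{the:eval} imply that $\gamma_1(F)\to1$. Therefore, as $E\eta_1=1$,
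\[
 E\bigl(e^{1-\eta_1}-1-(1-\eta_1)\bigr)\le e^{1-\gamma_1(F)}-1\to0\,.
\]
The function $e^x-1-x$ is nonnegative and is bounded away from zero
outside any neighbourhood of $0$. Hence, $\eta_1\to1$ in probability.
\end{proof}

\appendix

\section{Mutual information and point processes}
\label{app:info}

Let $D$ be a simple point process on $[0,T]$ such that $D(T)$ is
bounded. Suppose that $D$ has a bounded predictable intensity
$\tilde\Lambda$ with respect to a filtration $\mathbf F=(\mathcal F_t)$.
Let $\xi$ be an $\mathcal F_0$--measurable random variable with finitely
many values, and let $I(\xi;D)$ denote the mutual information of $\xi$
and the path of $D$. Let $\Pi$ be the law of the Poisson process of
unit rate on $[0,T]$.

The following facts are standard, see Br\'emaud \cite{Bre} and Liptser
and Shiryaev \cite[Chapters 18, 19]{LS}. First, the relative entropy
with respect to $\Pi$ of the conditional law of $D$ given $\xi$ has mean
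$E\int_0^T(\hat\Lambda\ln\hat\Lambda-\hat\Lambda+1)\,dt$. Here,
$\hat\Lambda$ is the predictable projection of $\tilde\Lambda$ on the
filtration generated by $\xi$ and $D$. By Jensen's inequality, this mean
does not decrease if $\hat\Lambda$ is replaced with $\tilde\Lambda$.
Second, if $h$ is a predictable process with bounded paths, then
\begin{equation}
 \label{eq:expmart}
 E\exp\Bigl(\int_0^Th\,dD-\int_0^T(e^h-1)\tilde\Lambda\,dt\Bigr)\le1\,.
\end{equation}
The same inequality holds under $\Pi$, with $1$ in place of
$\tilde\Lambda$.

Bounding mutual information by means of a mixture over a net is a known
device, see, e.g., Yang and Barron \cite{YB}. In the next lemma, the
member of the net may depend on the whole output.

\begin{lemma}
\label{le:info}
Let $\Lambda\ge0$ be a bounded $\mathbf F$--predictable process. Let
$g_k\ge1$ be finitely many predictable functionals of the path of $D$,
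each bounded on every set of paths with a bounded number of jumps. Let
$w_k>0$ and $\sum_kw_k\le1$. If $\iota$ is a random index such that
$g_\iota\ge1+\Lambda$ on $[0,T]$, then, for $\epsilon\in(0,1]$,
\[
 I(\xi;D)\le(1+\epsilon)E\ln\frac1{w_\iota}+\frac3\epsilon\,
 E\int_0^T\frac{(g_\iota-1-\Lambda)^2+(\tilde\Lambda-1-\Lambda)^2}
 {1+\Lambda}\,dt\,.
\]
\end{lemma}
\begin{proof}
All integrals are over $[0,T]$. Let $\Lambda_1=1+\Lambda$,
$\theta=1/\epsilon$ and
$\mathcal L_k=\exp(\int\ln g_k\,dD-\int(g_k-1)\,dt)$. Under $\Pi$, the
mean of $\sum_kw_k\mathcal L_k$ is at most $1$. So, the relative entropy
of the law of $D$ with respect to $\Pi$ is at least
$E\ln\sum_kw_k\mathcal L_k\ge E\ln(w_\iota\mathcal L_\iota)$. The mutual
information is the difference between the mean conditional and the
unconditional relative entropies. Since
$E\int\ln\Lambda_1\,dD=E\int\tilde\Lambda\ln\Lambda_1\,dt$,
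\begin{multline}
 \label{eq:info}
 I(\xi;D)\le E\ln\frac1{w_\iota}
 +E\int\Bigl(\tilde\Lambda\ln\frac{\tilde\Lambda}{\Lambda_1}
 -\tilde\Lambda+\Lambda_1\Bigr)dt\\
 +E\Bigl(\int\ln\frac{\Lambda_1}{g_\iota}\,dD
 +\int(g_\iota-\Lambda_1)\,dt\Bigr)\,.
\end{multline}
Let $x=g_\iota-\Lambda_1\ge0$ and $z=\tilde\Lambda-\Lambda_1$. The first
integrand in \eqref{eq:info} is at most $z^2/\Lambda_1$.

The processes $r_k=(1-\Lambda_1/g_k)^+$ are predictable, with values in
$[0,1]$. Moreover, $r_\iota=x/g_\iota$ and
$\ln(\Lambda_1/g_\iota)\le-r_\iota$. Let $\mathcal E_k$ denote the
exponential in \eqref{eq:expmart} with $h=-\theta r_k$. By Jensen's
inequality,
$E\ln(w_\iota\mathcal E_\iota)\le\ln E\sum_kw_k\mathcal E_k\le0$. As
$1-e^{-a}\ge a-a^2/2$ for $a\ge0$, it follows that
\[
 -E\int r_\iota\,dD\le\epsilon\,E\ln\frac1{w_\iota}
 -E\int\Bigl(r_\iota-\frac\theta2\,r_\iota^2\Bigr)\tilde\Lambda\,dt\,.
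\]
Now, $x-r_\iota\tilde\Lambda=r_\iota(x-z)$,
$r_\iota\tilde\Lambda\le x+\abs z$ and $r_\iota\le x/\Lambda_1$. Hence,
the last term in \eqref{eq:info} is at most
\[
 \epsilon\,E\ln\frac1{w_\iota}
 +\Bigl(1+\frac\theta2\Bigr)E\int\frac{x(x+\abs z)}{\Lambda_1}\,dt\,.
\]
Finally, $z^2+(1+\theta/2)\,x(x+\abs z)\le3\theta(x^2+z^2)$.
\end{proof}

\section{An almost band--limited service time density}
\label{app:density}

The density is built from the squared modulus of a band--limited
function that is exponentially small on a half--line. The phase factor
in \eqref{eq:phi} below is the one that appears in the generalised
eigenfunctions of the finite Hilbert transform, see Koppelman and
Pincus \cite{KoPi}.

\begin{lemma}
\label{le:density}
Let $\epsilon\in(0,1/10)$, $j=\lceil16/\epsilon\rceil$ and
$B=2L/(\pi(1-5\epsilon))$. For all $L$ large enough, there exist a smooth
probability density $f$ of mean $1$ that vanishes on
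$(-\infty,\epsilon]$ and a smooth real integrable function $\tilde f$
with spectrum in $[-B,B]$ such that \eqref{eq:f1}--\eqref{eq:f3} hold,
with $c$ and $K$ depending on $\epsilon$ only.
\end{lemma}
\begin{proof}
Let $\psi(z)=(1-z^2)^3/(1+\mathrm ikz)^9$, where $k>0$ is so large that
\begin{equation}
 \label{eq:k}
 \int_{-1}^1\frac{\abs{\psi(x)}^2}{1-x^2}\,dx
 \le(1+\epsilon)\int_{-1}^1\abs{\psi(x)}^2\,dx\,.
\end{equation}
Such a $k$ exists because the ratio of the two integrals tends to $1$
as $k\to\infty$. The map $z\mapsto(1-z)/(1+z)$ takes the lower
half--plane to the upper one. With the argument taken in $[0,\pi]$,
define
\begin{equation}
 \label{eq:phi}
 \phi(z)=\psi(z)\Bigl(\frac{1-z}{1+z}\Bigr)^{\mathrm iL/(2\pi)}\,,
 \qquad\operatorname{Im}z\le0\,,
\end{equation}
where $\phi(\pm1)=0$. This function is analytic in the open lower
half--plane, continuous in the closed one, and is $O(\abs z^{-3})$ at
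infinity. On the real line, the second factor in \eqref{eq:phi} has
modulus $1$ if $\abs x<1$ and $e^{-L/2}$ if $\abs x>1$. Its logarithmic
derivative is $-\mathrm iL/(\pi(1-x^2))$. In particular, $\phi$, $\phi'$
and $\phi''$ tend to zero at $\pm1$.

Let $g(t)=\int_{-1}^1\phi(x)e^{\mathrm ixt}\,dx$. Two integrations by
parts yield
\begin{equation}
 \label{eq:g1}
 \abs{g^{(l)}(t)}\le KL^2(1+\abs t)^{-2}\,,\qquad0\le l\le j+1\,.
\end{equation}
If $t\le0$ and $l\le1$, then the integral of
$x^l\phi(x)e^{\mathrm ixt}$ over $\R$ is zero, as is seen by closing the
contour in the lower half--plane. Hence,
$g^{(l)}(t)=-\int_{\abs x>1}(\mathrm ix)^l\phi(x)e^{\mathrm ixt}\,dx$,
and the same integrations by parts yield
\begin{equation}
 \label{eq:g2}
 \abs{g^{(l)}(t)}\le KL^2e^{-L/2}(1+\abs t)^{-2}\,,\qquad t\le0\,,\ l=0,1\,.
\end{equation}
Since $tg(t)=\mathrm i\int_{-1}^1\phi'(x)e^{\mathrm ixt}\,dx$,
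Plancherel's theorem implies that
\begin{gather*}
 \int_\R\abs g^2\,dt=2\pi\int_{-1}^1\abs\psi^2\,dx\,,\qquad
 \int_\R t^2\abs g^2\,dt=2\pi\int_{-1}^1\abs{\phi'}^2\,dx\le KL^2\,,\\
 \int_\R t\,\abs g^2\,dt=2\pi\int_{-1}^1\mathrm i\phi'\bar\phi\,dx
 =2L\int_{-1}^1\frac{\abs\psi^2}{1-x^2}\,dx+O(1)\,.
\end{gather*}

Let $p$ be the probability density on $\R$ proportional to
$\abs{g(B(t-2\epsilon)/2)}^2$. Its spectrum lies in $[-B,B]$ and its
second moment is at most $K$. By \eqref{eq:k}, for $L$ large, its mean
is at most
\[
 2\epsilon+(1+\epsilon)\,\frac{2L}{\pi B}+O(1/L)\le1-2\epsilon\,.
\]
By \eqref{eq:g1} and \eqref{eq:g2},
\begin{equation}
 \label{eq:p}
 \begin{aligned}
 \abs{p^{(l)}(t)}&\le L^K(1+\abs t)^{-4}\,,&&t\in\R\,,\ l\le j+1\,,\\
 \abs{p^{(l)}(t)}&\le L^Ke^{-L}(1+\abs t)^{-4}\,,&&t\le2\epsilon\,,\ l\le1\,.
 \end{aligned}
\end{equation}
Fix a smooth function $\chi$ with values in $[0,1]$ that equals $0$ on
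$(-\infty,\epsilon]$ and $1$ on $[2\epsilon,\infty)$. Let
$c_\chi=\int p\chi\,dt$ and $f_0=p\chi/c_\chi$. By \eqref{eq:p},
$c_\chi\to1$ as $L\to\infty$. For $L$ large, the density $f_0$ has
second moment at most $K$ and mean $1-\sigma$, with
$\sigma\in[\epsilon,1]$. Let
$q(t)=2\sigma^2(\sigma+t)^{-3}\ind{t\ge0}$, which is a probability
density of mean $\sigma$, and define
\[
 f=f_0*q\,,\qquad\tilde f=p*q/c_\chi\,.
\]

Then $f$ is smooth, has mean $1$ and vanishes on $(-\infty,\epsilon]$,
and $\tilde f$ has spectrum in $[-B,B]$. The convolution of
$(1+\abs t)^{-4}$ with $q$ is at most $K(1+\abs t)^{-3}$, so
\eqref{eq:f2} and \eqref{eq:f3} follow from \eqref{eq:p}.

It remains to check \eqref{eq:f1}. Since
$q(t)\le(2/\epsilon)\int_t^\infty q(x)\,dx$ for all $t\in\R$,
convolving with $f_0$ gives $f\le(2/\epsilon)\bar F$. Each of $f_0$ and
$q$ assigns mass at most $K(1+t)^{-2}$ to $(t/2,\infty)$, which gives
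the bound on $\bar F$. By Markov's inequality, $f_0$ assigns mass at
least $1/2$ to $[0,2]$. As $q$ decreases on $\R_+$, for $t\ge2$,
$f(t)\ge q(t)/2\ge\epsilon^2(1+t)^{-3}$.
\end{proof}

\end{document}
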